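\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathcal H}
\newcommand\LL{\mathcal L^d}
\newcommand\BB{\mathcal B}
\newcommand\UU{\mathcal U}
\newcommand\NN{\mathcal N}
\newcommand\supp{\operatorname{supp}}
\newcommand\dimm{\underline{\dim}_H}
\newcommand\dimp{\overline{\dim}_P}
\newcommand\ep{\varepsilon}

\begin{document}
\title[Ubiquity without covering hypothesis]{A sharp heterogeneous ubiquity theorem without covering hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many sets of metric approximation theory have the form $E(\UU)=\limsup_n U_n$, where $U_n$ is an open subset of a ball $B_n\subset\R^d$ and $\limsup_n B_n$ is known to be large. Ubiquity theorems, or mass transference principles, turn this knowledge into a lower bound for $\dim_H E(\UU)$. The model is the Jarn\'ik--Besicovitch theorem.

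When $\limsup_n B_n$ has full Lebesgue measure, Beresnevich and Velani \cite{BV} treated contracted balls, and Koivusalo and Rams \cite{KR} treated arbitrary open sets. Eriksson-Bique \cite{EB} and He \cite{He1} proved Hausdorff content and large intersection versions under doubling or regularity assumptions. Barral and Seuret \cite{BS} replaced Lebesgue measure by multifractal measures, and He \cite{He2} recently dealt with open sets and quasi-self-conformal measures. In these last two works the size of $U_n$ is compared with a power of the radius of $B_n$.

Daviaud \cite{D1} obtained a theorem for an arbitrary probability measure $\mu$, in which the $\mu$-essential content $\HH^{\mu,s}_\infty(U_n)$ is compared with $\mu(B_n)$. In place of the natural assumption $\mu(\limsup_n B_n)=1$, it requires a Vitali-type property: the balls must be $\mu$-asymptotically covering. The two assumptions are equivalent for doubling measures, and in general the first implies the second once the balls are dilated \cite{D2}. But a dilation may increase $\mu(B_n)$ enormously, so this does not tell us what follows from full measure alone.

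The purpose of this article is to answer that question. We prove a lower bound that needs no covering hypothesis and contains Daviaud's theorem. We then show that it is optimal for every norm on $\R^d$, every exponent $s$, and all values of the Hausdorff and packing dimensions of $\mu$.

Here is a special case, for the supremum norm used in \cite{D1}. Let $d\ge2$ and $d-1<s<d$. For every $\mu$, the conditions
\[
\mu(\limsup_n B_n)=1\quad\text{and}\quad \HH^{\mu,s}_\infty(U_n)\ge\mu(B_n)\ \text{ for all }n
\]
imply
\[
\HH^{d(s-d+1)}(E(\UU))=+\infty,
\]
and no smaller gauge is possible. For $s\le d-1$, the set $E(\UU)$ may have dimension $0$. For Euclidean balls the optimal exponent is larger. In general it is governed by the volume of the smallest caps of the unit ball.

In three situations the covering hypothesis can be dropped at no cost: for all measures on the line, for all exact dimensional measures of dimension greater than $d-1$, and for all self-similar measures, with arbitrary overlaps, when the balls are centered on the attractor.

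\section{Definitions and main statements}

The space $\R^d$ carries an arbitrary norm $\|\cdot\|$, with closed unit ball $D$. Balls $B=B(x,r)$ are closed unless stated otherwise, $|B|=2r$, and $tB=B(x,tr)$. We write $\LL$ for Lebesgue measure and $\mathcal M(\R^d)$ for the set of Borel probability measures. A gauge is a nondecreasing function $\zeta$ with $\zeta(0)=\zeta(0^+)=0$. The Hausdorff measures $\HH^\zeta,\HH^s$ and the content $\HH^s_\infty$ are defined using covers by balls. The letters $c,C$ denote positive constants that may change from line to line.

The lower and upper local dimensions of $\mu\in\mathcal M(\R^d)$ at $x$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. The essential infimum of the former is $\dimm(\mu)$, and the essential supremum of the latter is $\dimp(\mu)\le d$. If these agree, $\mu$ is exact dimensional, of dimension $\dim(\mu)$.

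\subsection{The $\mu$-a.c.\ property and the critical exponents}

Throughout, $\BB=(B_n)_{n\ge1}$ is a sequence of balls with radii $r_n\to0$, and $\UU=(U_n)_{n\ge1}$ is a sequence of open sets with $U_n\subset B_n$.

\begin{definition}[\cite{D1,D2}]
The sequence $\BB$ is $\mu$-asymptotically covering ($\mu$-a.c.) if there is $c>0$ such that, for every open set $\Omega$ and every $g$, one can find finitely many disjoint balls $B_n\subset\Omega$, $n\ge g$, of total mass at least $c\mu(\Omega)$.

The essential content $\HH^{\mu,s}_\infty(A)$ of a Borel set $A$ is the infimum of $\sum_i|L_i|^s$ over the countable families of balls covering $\mu$-almost all of $A$.
\end{definition}

Put $\NN(s)=\{n:\HH^{\mu,s}_\infty(U_n)\ge\mu(B_n)\}$ and, with $\sup\emptyset=0$,
\begin{align*}
s(\mu,\BB,\UU)&=\sup\{s>0:(B_n)_{n\in\NN(s)}\text{ is $\mu$-a.c.}\},\\
s^*=s^*(\mu,\BB,\UU)&=\sup\Big\{s>0:\mu\Big(\limsup_{n\in\NN(s)}B_n\Big)=1\Big\}.
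\end{align*}
Balls larger than $B_n$ are useless for covering $U_n$, so
\begin{equation}\label{mono}
\HH^{\mu,t}_\infty(U_n)\ge|B_n|^{t-s}\,\HH^{\mu,s}_\infty(U_n)\qquad(0<t<s).
\end{equation}
Hence each of the two properties holds for every positive $s$ below the corresponding supremum. The first exponent is Daviaud's. It is at most $s^*$, because a $\mu$-a.c.\ sequence has a limsup set of full measure \cite{D2}. We shall see that $s^*\le\dimp(\mu)$.

The main result of \cite[Theorem 2.2]{D1} is the bound
\begin{equation}\label{dav}
\dim_HE(\UU)\ge\min\{s(\mu,\BB,\UU),\dimm(\mu)\}.
\end{equation}
When this bound is positive, the same theorem provides a gauge with that exponent which gives positive measure to $E(\UU)$. It gives no information if $\BB$ is not $\mu$-a.c.

\subsection{Caps of the unit ball and statement of the main result}

For a linear form $\xi$ of norm $1$ and $h>0$, let $C(\xi,h)=\{z\in D:\xi(z)\ge1-h\}$.

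\begin{definition}
Set $v(h)=\inf_\xi\LL(C(\xi,h))$. The \emph{cap exponent} of the norm is
\[
\kappa=\limsup_{h\to0}\frac{\log v(h)}{\log h}-1 .
\]
For $0\le a\le b$, set $\Theta(a,b)=0$ if $a\le d-1$, and
\[
\Theta(a,b)=\Big(1+\kappa\,\frac{b-a}{b\,(a-d+1)}\Big)^{-1}\quad\text{if }a>d-1.
\]
\end{definition}

One always has $\frac{d-1}2\le\kappa\le d-1$. For polyhedral norms $\kappa=d-1$, and for $\ell^p$ with $1<p<\infty$ one has $\kappa=(d-1)/\min\{p,2\}$. In both cases $v(h)\asymp h^{1+\kappa}$ on $(0,1]$; see Section \ref{prelim}. The function $\Theta$ is nondecreasing in $a$, nonincreasing in $b$, and continuous where $a>d-1$.

\begin{theorem}\label{main}
Let $\mu\in\mathcal M(\R^d)$, $\alpha=\dimm(\mu)$, $\beta=\dimp(\mu)$, and
\[
\sigma=\max\Big\{s(\mu,\BB,\UU),\ \Theta\big(\max\{\alpha,s^*\},\beta\big)\,s^*\Big\}.
\]
Then $\dim_HE(\UU)\ge\sigma$. If $\sigma>0$, there is a gauge $\zeta$ with $\lim_{r\to0}\frac{\log\zeta(r)}{\log r}=\sigma$ and $\HH^\zeta(E(\UU))>0$.
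\end{theorem}

The first term recovers \eqref{dav}, without the truncation at $\dimm(\mu)$. The second term, which involves no covering hypothesis, is the main point. The monotonicity of $\Theta$ and the bound $\kappa\le d-1$ give the following.

\begin{corollary}
If $d=1$, or if $\mu$ is exact dimensional with $\dim(\mu)>d-1$, then $\dim_HE(\UU)\ge s^*$. For every measure and every norm, $\dim_HE(\UU)\ge d(s^*-d+1)$.
\end{corollary}

The factor $\Theta$ cannot be improved anywhere in the range of the parameters.

\begin{theorem}\label{sharp}
Fix any norm, $0\le\alpha\le\beta\le d$ and $0<s\le\beta$. There exist a fully supported $\mu\in\mathcal M(\R^d)$, a sequence $\BB$ and open balls $U_n\subset B_n$ such that $\dimm(\mu)=\alpha$, $\dimp(\mu)=\beta$, $s^*=s$ and
\[
\dim_HE(\UU)=\Theta\big(\max\{\alpha,s\},\beta\big)\,s .
\]
\end{theorem}

In particular, for $d\ge2$ and $0<s\le d-1$, there is an exact dimensional example with $s^*=\dim(\mu)=s$ and $\dim_HE(\UU)=0$. So one cannot simply replace $s(\mu,\BB,\UU)$ by $s^*$ in \eqref{dav}.

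\subsection{Hausdorff measure at the critical exponent}

When nothing is known about $\mu$, the optimal exponent is $\Theta(s,d)s$. At this exponent we also determine the optimal gauge.

\begin{theorem}\label{endpoint}
Suppose that $d\ge2$ and $v(h)\asymp h^{1+\kappa}$. Let $d-1<s<d$ and $t=\Theta(s,d)s$.
\begin{enumerate}
\item Let $\mu\in\mathcal M(\R^d)$. Assume that $\mu(\limsup_nB_n)=1$ and that $\HH^{\mu,s}_\infty(U_n)\ge c\mu(B_n)$ for some $c>0$ and all $n$. Then $\HH^t(\Omega\cap E(\UU))=+\infty$ for every open set $\Omega$ with $\mu(\Omega)>0$.
\item For every gauge with $\zeta(r)=o(r^t)$, there are $\mu,\BB,\UU$ satisfying these assumptions with $c=1$ and such that $\HH^\zeta(E(\UU))=0$.
\end{enumerate}
\end{theorem}

Explicitly, $t=d(s-d+1)$ for the supremum norm, and $t=\frac{2ds(s-d+1)}{(d+1)s-d(d-1)}$ for the Euclidean norm. In the plane, $s=3/2$ gives $t=1$ for squares and $t=6/5$ for discs.

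\subsection{Application to self-similar measures}

Let $f_i(x)=c_iO_ix+y_i$ be finitely many maps with $0<c_i<1$ and $O_i$ orthogonal, and let $(p_i)$ be a positive probability vector. The associated self-similar measure satisfies $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$, and its support is the attractor $K$. No separation condition is assumed. We use two known results. First, $\mu$ is exact dimensional \cite{FH}. Second, by \cite[Theorem 2.6]{D1}, for each $t<\dim(\mu)$ there is $c>0$ such that
\begin{equation}\label{ess}
\HH^{\mu,t}_\infty(\Omega)\ge c\,\HH^t_\infty(\Omega\cap K)\quad\text{for all open sets }\Omega.
\end{equation}

\begin{theorem}\label{selfsim}
If $\mu$ is self-similar and the balls $B_n$ are centered on $K$, then Theorem \ref{main} holds with $\sigma=s^*$. In particular, if $\mu(\limsup_nB_n)=1$, $0<s\le\dim(\mu)$ and $\HH^s_\infty(U_n\cap K)\ge\mu(B_n)$ for all large $n$, then $\dim_HE(\UU)\ge s$.
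\end{theorem}

This removes the $\mu$-a.c.\ hypothesis from \cite[Corollary 2.9]{D1}.

\begin{remark}
The condition on the centers is needed. In $(\R^3,\|\cdot\|_\infty)$, let $\mu$ be the image of Lebesgue measure on $[0,1]^2$ under $(x,y)\mapsto(x,-x,y)$. For $\ell=2^{-k}$, $x_0\in\ell^4\mathbb Z\cap[0,1)$ and $y_0\in\ell\mathbb Z\cap[0,1)$, take
\[
B=(x_0,-x_0-\ell^4,y_0)+[0,\ell]^3 .
\]
These cubes cut the square into $\ell^4\times\ell$ rectangles, so $\mu(B)=\ell^5$. Let $U$ be the part of the interior of $B$ where the last coordinate is less than $y_0+\ell^2$. Then $\mu(U)=\ell^6$, and $\mu(U\cap L)\le\min\{|L|^2,\ell^4|L|\}\le\ell|L|^{7/4}$ for every ball $L$. Hence $\HH^{\mu,7/4}_\infty(U)\ge\mu(B)$ and $s^*\ge7/4$.

However, $E(\UU)$ lies in the square, where the sets $U$ of level $k$ are covered by $C\ell^{-3}$ balls of radius $\ell^2$. Thus $\dim_HE(\UU)\le3/2$. This alignment of rectangles is the phenomenon studied by Wang and Wu \cite{WW}.
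\end{remark}

Theorems \ref{main} and \ref{endpoint}(1) are proved in Section \ref{sec3}. Section \ref{sec4} contains the examples for Theorems \ref{sharp} and \ref{endpoint}(2). Self-similar measures are treated in Section \ref{sec5}.

\section{Proof of Theorems \ref{main} and \ref{endpoint}(1)}\label{sec3}

We first construct a measure on $E(\UU)$ from a hypothesis involving $\mu(4B_n)$. This step adapts the content method of \cite{Fa,EB,He1} to essential contents, and does not use \eqref{dav}. We then compare $\mu(4B_n)$ with $\mu(B_n)$ for the balls containing a typical point.

\subsection{Preliminary facts}\label{prelim}

We begin with the caps. Choose $z_\xi\in D$ with $\xi(z_\xi)=1$. Contracting towards $z_\xi$ shows that
\begin{equation}\label{capdoub}
\LL(C(\xi,\lambda h))\le\lambda^d\LL(C(\xi,h))\qquad(\lambda\ge1).
\end{equation}
So $v(h)\ge ch^d$ on $(0,1]$, and this order is attained at a vertex when $D$ is a polytope. If $\xi_0$ is the form tangent to the smallest centered Euclidean ball containing $D$, at a contact point, then
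\begin{equation}\label{round}
\operatorname{diam}C(\xi_0,h)\le C\sqrt h .
\end{equation}
So $v(h)\le Ch^{(d+1)/2}$.

For $\ell^p$, put $p'=\min\{p,2\}$. Uniform smoothness gives $\|z_\xi+w\|\le1+C\|w\|^{p'}$ on $\ker\xi$. Hence $C(\xi,h)$ contains $(1-u)(z_\xi+w)$ whenever $h/2\le u\le h$, $w\in\ker\xi$ and $\|w\|\le ch^{1/p'}$. Thus $v(h)\ge ch^{1+(d-1)/p'}$. This order is attained by a coordinate form if $p\le2$, and by $\xi_0$ if $p\ge2$.

\medskip
We shall use the $5r$-covering lemma and Besicovitch's differentiation theorem, which is valid for every norm \cite[2.8--2.9]{Fe}. The latter says that, for a Radon measure $\chi$, the ratio $\chi(B(x,r))/\mu(B(x,r))$ converges $\mu$-a.e.\ to the density of the absolutely continuous part of $\chi$.

For $s>0$ and $M\ge1$, consider the closed sets
\[
G_{s,M}=\{x:\mu(B(x,r))\le Mr^s\text{ for all }r>0\},
\]
and put $G_s=\bigcup_MG_{s,M}$. A ball $L$ meeting $G_{s,M}$ satisfies $\mu(L)\le M|L|^s$. The $5r$-lemma gives $\HH^s_\infty(\R^d\setminus G_{s,M})\le10^s/M$. Therefore
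\begin{equation}\label{Gs}
\HH^{\mu,s}_\infty(A)=\HH^{\mu,s}_\infty(A\cap G_s)\quad\text{for every Borel set }A.
\end{equation}

Suppose that the balls with $\HH^{\mu,s}_\infty(U_n)\ge c\mu(B_n)$ have a limsup set of full measure. Every open set of positive measure then contains such a ball with $\mu(B_n)>0$. By \eqref{Gs},
\begin{equation}\label{start}
\mu(\Omega\cap G_s)>0\quad\text{for every open $\Omega$ with }\mu(\Omega)>0.
\end{equation}
The lower local dimension is at least $s$ on $G_s$. It follows that $s^*\le\dimp(\mu)$.

\begin{lemma}\label{frost}
Let $t>0$ and let $A$ be a bounded Borel set. There is a measure $\lambda\ll\mu$, carried by $A$, such that $\lambda(L)\le|L|^t$ for every ball $L$ and $\lambda(A)\ge\frac12\,5^{-t}\,\HH^{\mu,t}_\infty(A)$.
\end{lemma}

\begin{proof}
Consider the Borel functions $\phi\ge0$ that vanish off $A$ and satisfy $\int_L\phi\,d\mu\le|L|^t$ for all balls. Their integrals are bounded, and the class is closed under increasing limits. Choose $\phi_{j+1}\ge\phi_j$ in the class with integral within $1/j$ of the largest possible value. The limit $\phi$ is maximal up to null sets. Put $\lambda=\phi\mu$.

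Call a ball $L$ heavy if $\lambda(L)>|L|^t/2$. Heavy balls have bounded radii, so their union lies in $\bigcup_i5L_i$ for some disjoint heavy balls $L_i$. Then $\sum_i|5L_i|^t\le2\cdot5^t\lambda(A)$.

Let $F=A\cap G_{t,M}\setminus\bigcup_i5L_i$. A ball meeting $F$ is not heavy and has $\mu(L)\le M|L|^t$. Hence $\phi+\frac1{2M}\mathbf 1_F$ belongs to the class, and $\mu(F)=0$ by maximality. So the balls $5L_i$ cover almost all of $A\cap G_t$, and \eqref{Gs} concludes.
\end{proof}

For $0<t\le a\le s$, we say that $P(a,s,t)$ holds if, for some $c>0$, $\mu$-a.e.\ point of $G_a$ lies in infinitely many balls $B_n$ such that
\begin{equation}\label{P}
\HH^{\mu,s}_\infty(U_n)^{t/s}\ge c\,\mu(4B_n).
\end{equation}
For $k\ge1$, put $W_k=\bigcup_{n\ge k}U_n$.

\begin{lemma}\label{content}
If $P(a,s,t)$ holds, then for every open set $O$ and every $k\ge1$,
\[
\HH^{\mu,t}_\infty(O\cap W_k\cap G_s)\ge\HH^{\mu,t}_\infty(O\cap G_a).
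\]
\end{lemma}

\begin{proof}
Let the balls $L_i=B(z_i,\rho_i)$ cover almost all of $O\cap W_k\cap G_s$, with $\sum_i|L_i|^t<\infty$. It suffices to prove that $F=O\cap G_a\setminus\bigcup_iL_i$ is $\mu$-null.

Put $\chi=\sum_i|L_i|^t\delta_{z_i}$. Since $\chi(F)=0$, almost every $x\in F$ satisfies $\chi(B(x,r))=o(\mu(B(x,r)))$. Also $\sum_i\mu(3L_i\cap G_{a,M})\le M\sum_i|3L_i|^a<\infty$, so almost every $x\in F$ lies in only finitely many $3L_i$.

Fix $x\in F\cap\supp\mu$ with both properties, and let $B_n\ni x$ with $n\ge k$ large. Then $B_n\subset O$, and $B_n$ misses the finitely many $L_i$ with $x\in3L_i$. If $L_i$ meets $B_n$, we therefore have
\[
3\rho_i<\|x-z_i\|\le\rho_i+2r_n,
\]
and so $z_i\in B(x,3r_n)\subset4B_n$. By \eqref{Gs}, and since $t\le s$,
\[
\HH^{\mu,s}_\infty(U_n)^{t/s}\le\Big(\sum_{L_i\cap B_n\ne\emptyset}|L_i|^s\Big)^{t/s}\le\chi(B(x,3r_n))=o(\mu(4B_n)).
\]
Thus $x$ lies in only finitely many balls satisfying \eqref{P}. By $P(a,s,t)$, $\mu(F)=0$.
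\end{proof}

\subsection{Construction of the measure}

\begin{proposition}\label{constr}
Let $(s_k)_{k\ge0}$ and $(t_k)_{k\ge1}$ be nondecreasing sequences in $(0,d]$. Assume that $t_k<s_{k-1}$ and that $P(s_{k-1},s_k,t_k)$ holds for every $k\ge1$. Let $\Omega$ be open with $\mu(\Omega\cap G_{s_0})>0$, and let $\sigma=\lim t_k$.

Then $\HH^\zeta(\Omega\cap E(\UU))>0$ for some gauge with $\log\zeta(r)/\log r\to\sigma$. If $(t_k)$ is constant, then $\HH^\sigma(\Omega\cap E(\UU))=+\infty$.
\end{proposition}

\begin{proof}
Put $W_0=\Omega$ and $\delta_0=1$. We construct probability measures $\nu_k$ with bounded density with respect to $\mu$, and with compact support in $W_k\cap G_{s_k,M}$ for some $M$ depending on $k$. Such a measure satisfies $\nu_k(L)\le M_k|L|^{s_k}$ for all balls and some constant $M_k$. For $\nu_0$, take a normalized restriction of $\mu$.

\emph{Induction step.} Let $F=\supp\nu_{k-1}$, $a=s_{k-1}$ and $t=t_k$. Given $\delta>0$, take a maximal $\delta$-separated set $\{z_i\}\subset F$ and a Borel partition of $F$ into sets $F_i\subset B(z_i,\delta)$. Discard the $F_i$ of zero mass. Let $O_i$ be the open ball with center $z_i$ and radius $2\delta$. For every ball $L$,
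\[
\nu_{k-1}(F_i\cap L)\le M_{k-1}\min\{|L|,2\delta\}^a\le M_{k-1}(2\delta)^{a-t}|L|^t .
\]
Since $\nu_{k-1}\ll\mu$ and $F_i\subset O_i\cap G_a$, Lemma \ref{content} gives
\[
\HH^{\mu,t}_\infty(O_i\cap W_k\cap G_{s_k})\ge\frac{\nu_{k-1}(F_i)}{M_{k-1}(2\delta)^{a-t}} .
\]
Apply Lemma \ref{frost} to $O_i\cap W_k\cap G_{s_k}$. Restrict the resulting measure to a compact subset that carries at least half of its mass, lies in some $G_{s_k,M}$, and on which the density is bounded. After multiplication by a constant, we get a measure $\lambda_i$ of mass $\nu_{k-1}(F_i)$ with
\[
\lambda_i(L)\le CM_{k-1}\delta^{a-t}|L|^t\quad\text{for all balls }L.
\]
Put $\nu_k=\sum_i\lambda_i$. A ball of radius at most $7\delta$ meets a bounded number of the $O_i$. As $a>t$, we can therefore choose $\delta=\delta_k\le\delta_{k-1}/2$ so small that
\begin{equation}\label{step}
\nu_k(B(x,7r))\le r^{t_k}/k\quad(x\in\R^d,\ r\le\delta_k),\qquad F+6\delta_kD\subset W_{k-1}.
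\end{equation}

\emph{Passage to the limit.} Let $X_0$ have law $\nu_0$. Given $X_{k-1}\in F_i$, draw $X_k$ according to the normalization of $\lambda_i$. Then $X_k$ has law $\nu_k$ and $\|X_k-X_{k-1}\|\le3\delta_k$. So $X_k$ converges to some $X$ with $\|X-X_k\|\le6\delta_{k+1}$. By \eqref{step}, the law $\eta$ of $X$ is carried by $\bigcap_{k\ge0}W_k=\Omega\cap E(\UU)$, and
\[
\eta(B(x,r))\le\nu_k(B(x,7r))\le r^{t_k}/k\qquad(\delta_{k+1}\le r\le\delta_k).
\]
Both conclusions follow from the mass distribution principle. For the first one, take $\zeta(r)=r^\sigma+\sup_x\eta(B(x,r))$.
\end{proof}

\subsection{Unions of balls of comparable radii}

In this subsection, $\gamma>0$ is a number such that $v(h)\ge ch^{1+\gamma}$ on $(0,1]$. Every $\gamma>\kappa$ qualifies.

We need a covering lemma at a single scale. For Euclidean balls, lemmas of this kind are due to Han and Lu \cite{HL}, who pack midpoints, and in sharp form to Mukherjee \cite{Mu}. We pack Macbeath regions instead. Their comparison with caps is classical (see \cite{BL}), and we recall the argument.

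\begin{lemma}\label{macb}
If $0<h\le1$ and $\|e\|\le1-h$, the convex set $R(e)=\{w:e+w\in D,\ e-w\in D\}$ has volume at least $cv(h)$.
\end{lemma}

\begin{proof}
We have $hD\subset R(e)$, which settles the case $d=1$. Let $d\ge2$. Among the half-spaces with $e$ on their boundary, take one that cuts the least volume from $D$. Then $e$ is the centroid of the corresponding section $S$, since otherwise a small rotation about $e$ would decrease the volume. Write $S=D\cap\{\xi=u\}$ with $\|\xi\|=1$ and $0\le u\le1-h$.

By Minkowski's centroid inequality, $-(S-e)\subset(d-1)(S-e)$. Hence $R(e)$ contains the cone with base $\frac1d(S-e)$ and apex $hz_\xi$, whose volume is at least $ch\operatorname{area}(S)$. By Brunn's theorem and the symmetry of $D$, the sections $D\cap\{\xi=u'\}$ with $u'\ge u$ have area at most $\operatorname{area}(S)$. So $v(h)\le Ch\operatorname{area}(S)$.
\end{proof}

\begin{lemma}\label{cover}
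Let $\mathcal F$ be a finite family of balls with radii in $[1,2]$, all meeting $D$, and let $0<h\le1$. Then $\bigcup\mathcal F$ is covered by at most $Ch^{-\gamma}$ members of $\mathcal F$ together with at most $Ch^{1-d}$ balls of radius $h$.
\end{lemma}

\begin{proof}
We may assume that $h\le1/32$ is a power of $2$. Write $\mathcal F=\{B(x_i,\rho_i)\}$ and
\[
\phi(y)=\max_i(\rho_i-\|y-x_i\|).
\]
The function $\phi$ is $1$-Lipschitz, and $\bigcup\mathcal F=\{\phi\ge0\}$.

Let $V_i$ be the set where $i$ is the first index attaining the maximum. By the triangle inequality, $V_i$ is star-shaped about $x_i$. Moreover $V_i\cap\{\phi\ge u\}=V_i\cap B(x_i,\rho_i-u)$. Suppose that $-1\le u<u+t\le3/4$. Contracting each $V_i$ towards $x_i$ gives $\LL\{\phi\ge u\}\le(1+4t)^d\LL\{\phi\ge u+t\}$. As $\{\phi\ge-1\}\subset6D$, we obtain
\begin{equation}\label{shell}
\LL\{u\le\phi<u+t\}\le Ct .
\end{equation}

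Take a maximal $h$-separated subset of $\{0\le\phi<h\}$. The balls of radius $h/3$ around its points are disjoint and lie in $\{-h\le\phi<2h\}$. By \eqref{shell}, it has at most $Ch^{1-d}$ points. This provides the balls of radius $h$.

If $\phi(y)\ge1/16$, then $B(y,1/16)$ lies in a member of $\mathcal F$. So a bounded number of members cover $\{\phi\ge1/16\}$.

It remains to cover $Y_t=\{t\le\phi<2t\}$ for $t=h,2h,\dots,1/32$. For $y\in Y_t\cap V_i$, consider the lens
\[
L_y=B(x_i,\rho_i-\tfrac12)\cap B(y,\tfrac12)\subset\{\tfrac12\le\phi<\tfrac12+2t\}.
\]
Put $e=(y-x_i)/\rho_i$, so that $\|e\|\le1-t/2$. For $w\in R(e)$, the point
\[
y-\tfrac12(e-w)=x_i+(\rho_i-1)e+\tfrac12(e+w)
\]
belongs to $L_y$. Lemma \ref{macb} thus gives $\LL(L_y)\ge ct^{1+\gamma}$. By \eqref{shell}, a maximal disjoint family of these lenses has at most $Ct^{-\gamma}$ members.

For each $y'\in Y_t$, the lens $L_{y'}$ meets a selected lens $L_y$, say with $y\in V_i$. Then $\|y'-x_i\|\le\frac12+\rho_i-\frac12=\rho_i$. So $Ct^{-\gamma}$ members of $\mathcal F$ cover $Y_t$. Summing over $t$ completes the proof.
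\end{proof}

\begin{lemma}\label{union}
Let $a>d-1$ and $q=\frac{a-d+1}{a-d+1+\gamma}$. Let $\nu$ be a measure with $\nu(L)\le M|L|^a$ for all balls. Let $\mathcal F$ be a finite family of balls with radii in $[r,2r]$, all meeting a given ball of radius $r$, and each of $\nu$-measure at most $m>0$. Then
\[
\nu\Big(\bigcup\mathcal F\Big)\le C\,m^q\,r^{a(1-q)},
\]
where $C$ does not depend on $r$, $m$ or $\mathcal F$.
\end{lemma}

\begin{proof}
The union lies in a ball of radius $5r$, which suffices if $m\ge r^a$. Otherwise Lemma \ref{cover}, rescaled, gives the bound $C(h^{-\gamma}m+h^{a-d+1}r^a)$. Choose $h$ with $h^{a-d+1+\gamma}=m/r^a$.
\end{proof}

\subsection{Comparison of $\mu(B_n)$ and $\mu(4B_n)$}

Call a ball $B$ \emph{$\theta$-good} if $\mu(4B)\le\mu(B)^\theta$, and \emph{$\theta$-bad} otherwise.

\begin{proposition}\label{compare}
Let $\mu\in\mathcal M(\R^d)$.
\begin{enumerate}
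\item Let $d-1<a\le b$ and $0<\theta<\Theta(a,b)$. Almost every point at which both local dimensions belong to $[a,b]$ lies in only finitely many $\theta$-bad balls $B_n$.
\item Let $d\ge2$, $v(h)\ge ch^{1+\kappa}$ on $(0,1]$, $d-1<a<d$ and $\theta=\Theta(a,d)$. Almost every point of $G_a$ lies in only finitely many $\theta$-bad balls $B_n$.
\item Let $\BB$ be $\mu$-a.c., $a>0$ and $0<\theta<1$. Almost every point of $G_a$ lies in infinitely many $\theta$-good balls $B_n$.
\end{enumerate}
\end{proposition}

Feng, K\"aenm\"aki and Suomala \cite{FKS} estimated the relative mass of cones at typical points. A ball containing $x$ contains a truncated cone with vertex $x$, and item (1) with $d-1$ in place of $\kappa$ should be regarded as a form of their estimates. We also need the dependence on the norm and the endpoint (2).

\begin{proof}
In case (1), slightly decrease $a$, slightly increase $b$, and take $\gamma$ slightly larger than $\kappa$, so that $a>d-1$ and
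\[
\frac1\theta>1+\gamma\frac{b-a}{b(a-d+1)} .
\]
In case (2), take $b=d$ and $\gamma=\kappa$, which gives equality instead. With $q$ as in Lemma \ref{union}, this means that
\[
\ep:=\frac q\theta+(1-q)\frac ab-1
\]
is positive in case (1) and zero in case (2).

Up to a null set, the points under consideration are covered by countably many bounded Borel sets $G$ such that, for some $M\ge1$,
\begin{equation}\label{two}
M^{-1}r^b\le\mu(B(x,r))\le Mr^a\qquad(x\in G,\ r\le1).
\end{equation}
In case (2), the lower bound comes from differentiating $\LL$ with respect to $\mu$. Fix such a set $G$ and put $\nu=\mu|_G$.

For $r=2^{-j}$, let $Z_j$ be a maximal $r$-separated subset of $G$. For $z\in Z_j$, put $m_{j,z}=\mu(B(z,11r))$, so that $\sum_{z}m_{j,z}\le C$. Let $Y_{j,z}$ be the union of the $\theta$-bad balls $B_n$ with $r\le r_n<2r$ that meet $B(z,r)$. Each of these balls satisfies $4B_n\subset B(z,11r)$, hence $\mu(B_n)\le m_{j,z}^{1/\theta}$. Lemma \ref{union} gives
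\begin{equation}\label{key}
\nu(Y_{j,z})\le C\,m_{j,z}^{q/\theta}\,r^{a(1-q)} .
\end{equation}
By the Borel--Cantelli lemma, it is enough to show that $\sum_{j,z}\nu(Y_{j,z})<\infty$.

\emph{Case (1).} By \eqref{two}, $r^b\le Mm_{j,z}$ and $m_{j,z}\le Cr^a$. So \eqref{key} is at most $Cm_{j,z}^{1+\ep}\le Cm_{j,z}2^{-ja\ep}$, which is summable.

\emph{Case (2).} Here $\theta<1$, and $u=q/\theta=1-(1-q)a/d$ lies in $(0,1)$. Inequality \eqref{key} becomes
\[
\nu(Y_{j,z})\le C\,m_{j,z}^u\,r^{d(1-u)}.
\]
Fix $d'\in(\theta d,d)$. A pair with $m_{j,z}\ge r^{d'}$ contributes at most $Cm_{j,z}r^{(d-d')(1-u)}$, and these terms are summable.

Now consider a pair with $m_{j,z}<r^{d'}$ and $Y_{j,z}\ne\emptyset$. Let $y$ be the center of one of the balls forming $Y_{j,z}$. That ball has mass at most $r^{d'/\theta}=o(r^d)$. For large $j$, \eqref{two} forces $\operatorname{dist}(y,G)\ge r/2$. Thus $H_{j,z}=B(y,r/4)$ lies in $B(z,4r)$, and its points are at distance between $r/4$ and $4r$ from $G$. It follows that the balls $H_{j,z}$ have bounded overlap, over all scales simultaneously.

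Let $\mu^*(x)=\sup_{\rho>0}\mu(B(x,\rho))/\rho^d$. On $H_{j,z}$ we have $m_{j,z}/r^d\le C\mu^*$. The sum over the remaining pairs with $j$ large is therefore at most
\[
C\sum_{j,z}r^d\Big(\frac{m_{j,z}}{r^d}\Big)^u\le C\int_{G+4D}(\mu^*)^u\,d\LL .
\]
The integral is finite, because $G$ is bounded, $u<1$, and $\LL\{\mu^*>\lambda\}\le C/\lambda$ by the Hardy--Littlewood inequality.

\emph{Case (3).} Suppose the claim fails. Then there are $g$ and a compact set $F\subset G_{a,M}$ with $\mu(F)>0$ such that every $B_n$ with $n\ge g$ that meets $F$ is $\theta$-bad. With $\ep=a(1/\theta-1)$, such a ball satisfies
\[
\mu(B_n)\le\mu(4B_n)^{1/\theta}\le Cr_n^{\ep}\mu(4B_n).
\]
For disjoint balls with radii in $[r,2r)$, the dilates $4B_n$ have bounded overlap. So a disjoint family of such balls with radii at most $\rho$ has total mass at most $C\rho^\ep$.

The $\mu$-a.c.\ property, applied to an open set $\Omega\supset F$ with large indices, now gives $c\mu(F)\le\mu(\Omega\setminus F)+C\rho^\ep$ for every $\rho>0$. The right side can be made arbitrarily small, which is a contradiction.
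\end{proof}

\subsection{End of the proofs}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
If $n\in\NN(s)$ and $B_n$ is $(t/s)$-good, then \eqref{P} holds. We apply Proposition \ref{constr}, with $\Omega=\R^d$, to each positive term in the definition of $\sigma$. In both cases $\mu(G_{s_0})>0$ by \eqref{start}.

For the first term, take positive $s_k$ strictly increasing to $s(\mu,\BB,\UU)$, and $t_k=\frac k{k+1}s_{k-1}$. Proposition \ref{compare}(3), applied to $(B_n)_{n\in\NN(s_k)}$, gives $P(s_{k-1},s_k,t_k)$.

For the second term, take positive $s_k$ strictly increasing to $s^*$, such that $a_k=\max\{\alpha,s_k\}>d-1$. Put
\[
t_k=\tfrac k{k+1}\,\Theta(a_{k-1},\beta)\,s_{k-1}.
\]
This sequence increases to the second term, and $t_k/s_k<\Theta(a_{k-1},\beta)$. Almost every point of $G_{s_{k-1}}$ has both local dimensions in $[a_{k-1},\beta]$ and lies in infinitely many $B_n$ with $n\in\NN(s_k)$. By Proposition \ref{compare}(1), all but finitely many of these balls are $(t_k/s_k)$-good. Hence $P(s_{k-1},s_k,t_k)$ holds.
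\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}(1)]
We have $t<s$, and Proposition \ref{compare}(2) gives $P(s,s,t)$. By \eqref{start}, Proposition \ref{constr} applies with $s_k=s$ and $t_k=t$.
\end{proof}

\section{Optimality of the bounds}\label{sec4}

We first build a measure that is flattened onto hyperplanes at sparse scales. At those scales its support is covered by balls that meet it only in thin caps, as in the slab example of Hagelstein and Parissis (see \cite[Section 3]{Mu}). Many of these balls can then have their sets $U_n$ at the same place.

\subsection{A measure covered by thin caps}

\begin{lemma}\label{block}
Let $0<\alpha\le\beta\le d$. There are a measure $m\in\mathcal M(\R^d)$ with Lebesgue-null support $K\subset[0,1]^d$, numbers $\rho_k\le2^{-k}$, and finite covers $\mathcal C_k$ of $K$ by balls of radius $\rho_k$, such that:
\begin{enumerate}
\item on $K$, the lower and upper local dimensions of $m$ are $\alpha$ and $\beta$, and $m(L)\le C_t|L|^t$ for all balls and all $0<t<\alpha$;
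\item $K$ is covered by $N_k=\rho_k^{-\beta+o(1)}$ cubes of side $\rho_k$;
\item if $b<\beta/\Theta(\alpha,\beta)$, where $\beta/0=\infty$, then $\max_{B\in\mathcal C_k}m(B)\le\rho_k^b$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Put $a=\min\{\alpha,d-1\}$ and $\lambda=2^{-(d-1)/a}$, with $\lambda=1/2$ if $d=1$. We use three operations on a family of congruent Euclidean cubes with disjoint interiors.
\begin{itemize}
\item[(S)] Replace each cube by its $2^d$ corner cubes of ratio $2^{-d/\beta}$.
\item[(R)] Given $\xi$, replace each cube by a concentric cube of ratio $c_0$, rotated so that $\xi$ is minimal on a whole face, called the bottom. The constant $c_0\le1/2$ is so small that, if $\rho$ is the new side, the $3\rho$-neighborhood of the new cube lies inside the old one.
\item[(F)] Replace each cube by the $2^{d-1}$ corner cubes of ratio $\lambda$ that touch its bottom.
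\end{itemize}
Start from $[0,1]^d$. Stage $k$ consists of $p_k$ operations (S), one operation (R) with a form $\xi_k$, and $q_k$ operations (F). Let $N_k$ and $\rho_k$ be the number and the side of the cubes just after (R), and let $h_k=\lambda^{q_k}$.

Let $K$ be the limit set, and let $m$ be the image of the uniform measure on the tree of cubes. The operations (R) ensure that $\LL(K)=0$. All the ratios used lie between a positive constant and $1/2$. So whenever the current family has $N$ cubes of side $\ell$,
\begin{equation}\label{mass}
m(B(x,\ell))\asymp1/N\qquad(x\in K).
\end{equation}

\emph{Parameters.} Let $\tau=\frac{\beta-\alpha}{\alpha-d+1}$ if $\alpha>d-1$, and $\tau=\infty$ otherwise. Take $\tau_k\in(0,\infty)$ with $\tau_k\to\tau$. If $\alpha>d-1$, the definition of $\kappa$ and the monotonicity of $v$ provide arbitrarily large $q_k$, and forms $\xi_k$, such that
\[
\LL(C(\xi_k,h_k))\le h_k^{1+\kappa-1/k}.
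\]
If $\alpha\le d-1$, take for $\xi_k$ the form $\xi_0$ of \eqref{round}. In both cases, choose $p_k$ so that $\rho_k\asymp h_k^{1/\tau_k}$. When $q_k$ is large enough in terms of $\tau_k$ and of the earlier stages,
\[
\rho_k\le2^{-k},\qquad N_k=\rho_k^{-\beta+o(1)},\qquad h_k=\rho_k^{\tau_k+o(1)}.
\]
This gives (2).

The ratio $\log N/\log(1/\ell)$ is monotone along each run of (S) or of (F), and (R) changes it by $o(1)$. It equals $\beta+o(1)$ after (R). At the end of stage $k$ it equals $\frac{\beta+a\tau_k}{1+\tau_k}+o(1)$, which tends to $\alpha$. With \eqref{mass}, this gives (1).

\emph{The balls.} For $x\in K$, put $y_x=x-(1-h_k)\rho_kz_{\xi_k}$ and $B_x=B(y_x,\rho_k)$. Since $x$ is interior to $B_x$, finitely many of these balls cover $K$. They form $\mathcal C_k$.

The ball $B_x$ meets only one cube $Q$ of side $\rho_k$. The final cubes of stage $k$ inside $Q$ have side $h_k\rho_k$ and touch the bottom of $Q$. So $\xi_k$ varies by at most $Ch_k\rho_k$ on their union, and those that meet $B_x$ lie in
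\[
y_x+(1+Ch_k)\rho_k\,C(\xi_k,C'h_k).
\]
If $\alpha>d-1$, then $Q$ contains $h_k^{1-d}$ final cubes. Comparing volumes and using \eqref{capdoub}, we get
\begin{equation}\label{capmass}
m(B_x)\le C\,\frac{\LL(C(\xi_k,h_k))}{h_kN_k}.
\end{equation}
This is at most $\rho_k^{\beta+\kappa\tau+o(1)}$, and $\beta+\kappa\tau=\beta/\Theta(\alpha,\beta)$.

If $\alpha\le d-1$, then $K\cap B_x\subset B(x,C\sqrt{h_k}\rho_k)$ by \eqref{round}. Apply \eqref{mass} after $\lfloor q_k/2\rfloor$ operations (F). This gives $m(B_x)\le Ch_k^{\alpha/2}$, and $\tau_k\to\infty$. So (3) holds in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{glue}

Put $a^*=\max\{\alpha,s\}$ and $\theta=\Theta(a^*,\beta)$. Let $(A_j)_{j\ge1}$ list the balls with rational center and rational radius at most $1$, each appearing with an even index. Put $\alpha_j=a^*$ for even $j$, and $\alpha_j=\alpha+(a^*-\alpha)/j$ for odd $j$. Then $\alpha_j>0$, $\inf_j\alpha_j=\alpha$ and $\Theta(\alpha_j,\beta)\le\theta$.

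\emph{Step 1: disjoint copies.} Take the measure of Lemma \ref{block} for $(\alpha_j,\beta)$, using the same one for equal parameters. Let $m_j$ be its image under $x\mapsto c_1|A_j|x+y_j$, where $y_j\in\frac12A_j$. The constant $c_1\le1/2$ is so small that $m_j$ is supported in $A_j$.

We choose $y_j$ and compact sets $K_j\subset\supp m_j$ inductively. The sets $K_i$ with $i<j$ are Lebesgue-null. By Fubini's theorem, we can choose $y_j$ so that they are $m_j$-null. Then we take $K_j$ disjoint from them, with $m_j(K_j)\ge1/2$. Put $\mu_j=m_j|_{K_j}$.

Let $\BB_{j,k}$ consist of the images of balls of $\mathcal C_k$ that have positive $\mu_j$-measure. These balls have a common radius $r_{j,k}$ and cover $\mu_j$-almost every point. Let $Z_{j,k}$ be a maximal $(r_{j,k}/2)$-separated set of their centers, and let $\ep_{j,k}=\max_{B\in\BB_{j,k}}m_j(B)$.

For fixed $j$, Lemma \ref{block}(2) gives $\#Z_{j,k}\le CN_k$. With Lemma \ref{block}(3), this shows that $\sum_k\#Z_{j,k}\,\ep_{j,k}^{t/s}$ converges for every $t>\theta s$. Choose $k_j\ge j$ so large that:
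\begin{itemize}
\item for $t=\theta s+1/j$, the sum over $k\ge k_j$ is at most $2^{-j}$;
\item no ball of $\BB_j=\bigcup_{k\ge k_j}\BB_{j,k}$ meets a set $K_i$ with $i<j$.
\end{itemize}
Then
\begin{equation}\label{series}
\sum_j\sum_{k\ge k_j}\#Z_{j,k}\,\ep_{j,k}^{t/s}<\infty\qquad\text{for all }t>\theta s.
\end{equation}
Let $(B_n)$ enumerate $\bigcup_j\BB_j$. Its radii tend to $0$.

\emph{Step 2: the measure.} Put $w_1=1$. For $j\ge2$, only finitely many balls $B\in\BB_i$ with $i<j$ meet $K_j$. Choose $w_j\in(0,2^{-j}]$ such that $w_j\le2^{-j}\mu_i(B)$ for each of them. Let $\mu$ be the normalization of $\sum_jw_j\mu_j$, a measure of mass at least $1/2$. Then $\mu$ has full support, and
\begin{equation}\label{dom}
0<\mu(B)\le4m_i(B)\qquad(B\in\BB_i).
\end{equation}
By the density theorem, $\mu$ and $m_j$ have the same local dimensions at $\mu_j$-a.e.\ point. So $\dimm(\mu)=\alpha$ and $\dimp(\mu)=\beta$.

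An open ball $U$ of radius at most $1$ contains some $A_j$ with $j$ even and $|A_j|\ge|U|/2$. We have $\mu_j\ll\mu$, $\mu_j(U)\ge1/2$, and $\mu_j(L)\le C_t(|L|/|U|)^t$ for $0<t<a^*$. Therefore
\begin{equation}\label{full}
\HH^{\mu,t}_\infty(U)\ge c_t|U|^t\qquad(0<t<a^*).
\end{equation}

\emph{Step 3: the open sets.} Fix a constant $A\ge1$. For $B_n\in\BB_{j,k}$, let $U_n$ be the open ball centered at a point of $Z_{j,k}\cap\frac12B_n$, with radius
\[
\min\{r_n/2,\ A\mu(B_n)^{1/s}\}.
\]
By \eqref{dom}, $E(\UU)$ lies in the limsup of the balls $B(z,A(4\ep_{j,k})^{1/s})$, where $z\in Z_{j,k}$ and $k\ge k_j$. Thus \eqref{series} gives $\dim_HE(\UU)\le\theta s$.

Fix $0<t<s$ and $j$. Since $t<\beta$, Lemma \ref{block}(3) and \eqref{dom} give $\mu(B_n)=o(r_n^t)$ along $\BB_j$. Hence $\mu(B_n)=o(|U_n|^t)$ along $\BB_j$. By \eqref{full}, all but finitely many balls of $\BB_j$ have their index in $\NN(t)$. So $s^*\ge s$.

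For $t>s$, we have $\HH^{\mu,t}_\infty(U_n)\le C\mu(B_n)^{t/s}$. This is less than $\mu(B_n)$ for large $n$, because $0<\mu(B_n)\to0$ by \eqref{series} and \eqref{dom}. Thus $s^*=s$, and Theorem \ref{main} gives $\dim_HE(\UU)\ge\theta s$. \qed

\subsection{Proof of Theorem \ref{endpoint}(2)}

We repeat the construction with $\alpha=s$ and $\beta=d$, but choose the parameters differently. At stage $k$, first take $p_k$ so large that $N_k\rho_k^s>2$ and $\rho_k\le2^{-k}$. Each operation (F) multiplies $N\ell^s$ by $2^{d-1-s}\in(1/2,1)$. Let $q_k$ be the least integer that makes $N\ell^s\le2$. Choose $\xi_k$ with $\LL(C(\xi_k,h_k))\le Ch_k^{1+\kappa}$.

Now $N\ell^s\ge1$ throughout the construction, so $m(L)\le C|L|^s$. Hence \eqref{full} also holds at the exponent $s$, with a constant $c_s$ independent of the $p_k$. Fix $A\ge1$ with $c_sA^s\ge1$.

The number $N_k\rho_k^d$ does not depend on $p_k$, and $h_k^{s-d+1}\le2/(N_k\rho_k^s)$. So \eqref{capmass} gives
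\[
\ep_k:=\max_{B\in\mathcal C_k}m(B)\le C_k\,\rho_k^{\,d+\kappa\frac{d-s}{s-d+1}}=C_k\,\rho_k^{\,ds/t},
\]
where $C_k$ depends only on the earlier stages. Since $t<s$ and $\zeta(r)=o(r^t)$, we can take $p_k$ so large that
\[
\ep_k\le\rho_k^d\qquad\text{and}\qquad N_k\,\zeta\big(2A(4\ep_k)^{1/s}\big)\le2^{-k}.
\]

Carry out Steps 1--3 with copies of this measure, replacing the tail condition on $k_j$ by the requirement that $A(4\ep_k)^{1/s}\le r_{j,k}/2$ for all $k\ge k_j$. This is possible because $d>s$. Every $U_n$ then has radius $A\mu(B_n)^{1/s}$, so $\HH^{\mu,s}_\infty(U_n)\ge\mu(B_n)$. Also $\mu(\limsup_nB_n)=1$. The covering balls of Step 3 have $\zeta$-sum at most $C\sum_j\sum_{k\ge j}2^{-k}<\infty$. Therefore $\HH^\zeta(E(\UU))=0$. \qed

\section{Application to self-similar measures}\label{sec5}

Theorem \ref{selfsim} rests on the next proposition. Related results on cones, under the open set condition, appear in \cite{FKS}.

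\begin{proposition}\label{ssballs}
Let $\mu$ be self-similar and $\ep>0$. For $\mu$-a.e.\ $x$, every sufficiently small ball $B(y,r)$ that contains $x$ and has $y\in K$ satisfies $\mu(B(y,r))\ge r^{\dim(\mu)+2\ep}$.
\end{proposition}

\begin{proof}
We may assume that $K$ is not a point. Let $\mathbb P$ be the Bernoulli measure on infinite words and $\pi$ the coding map, so that $\mu=\pi_*\mathbb P$. For a finite word $w$, let $c_wO_w$ be the linear part of $f_w$.

\emph{Step 1: changing one block.} Choose finitely many pairs $a_j\ne b_j$ in $K$, and put $\Delta_j=\|b_j-a_j\|$ and $e_j=(b_j-a_j)/\Delta_j$. We choose them so that every unit vector parallel to a chord of $K$ is within $1/4$ of some $e_j$. Take words $u_j,u_j'$ with
\[
f_{u_j}(K)\subset B(a_j,\Delta_j/20),\qquad f_{u'_j}(K)\subset B(b_j,\Delta_j/20).
\]
Call $n$ a \emph{$j$-time} of $\omega$ if $\omega=wu_j\omega'$, where $|w|=n$ and $\|O_w-I\|<1/10$ in operator norm. In that case put $x=\pi(\omega)$, $x'=\pi(wu'_j\omega')$ and $\rho=c_w\Delta_j$. Then
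\begin{equation}\label{shift}
\|x'-x-\rho e_j\|\le\Big(\frac1{10}+\frac{11}{100}\Big)\rho\le\frac\rho4 .
\end{equation}

\emph{Step 2: $j$-times are frequent.} The closure of $\{O_w\}$ is a compact semigroup of orthogonal matrices, hence a group. By compactness, there is $\ell$ such that every word $w$ admits a word $w'$ with $\|O_{ww'}-I\|<1/10$ and $|w'|+\max_j|u_j|\le\ell$. Given that $\omega$ starts with $w$, it continues with $w'u_j$ with probability at least $p=(\min_ip_i)^\ell$.

So the probability that $[n,n+\sqrt n]$ contains no $j$-time is at most $(1-p)^{\lfloor\sqrt n/\ell\rfloor}$. This is summable. Almost surely, these intervals contain a $j$-time for every $j$ and all large $n$.

\emph{Step 3: the new point is almost doubling.} Let $Z(\delta)$ be the set of $z$ such that
\[
\mu(B(z,\rho/2))<\rho^\ep\mu(B(z,3\rho))\quad\text{for some }\rho\le\delta.
\]
Suppose this happens with $r\le\rho<2r$, and take a grid of cubes of diameter $r/2$. The cube $Q$ containing $z$ satisfies $\mu(Q)\le(2r)^\ep\mu(Q+6rD)$. The cubes with this property have total mass at most $Cr^\ep$. Summing over dyadic $r$ shows that $Z(\delta)$ has outer measure at most $C\delta^\ep$.

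For fixed $n$ and $j$, the substitution of Step 1 is injective and multiplies $\mathbb P$ by a positive constant depending only on $j$. Moreover $\rho\le\delta_n:=(\max_ic_i)^n\max_j\Delta_j$. Hence the event that $n$ is a $j$-time with $x'\in Z(\delta_n)$ has outer probability at most $C\delta_n^\ep$. By the Borel--Cantelli lemma and \eqref{shift}, almost surely every large $j$-time satisfies
\begin{equation}\label{dbl}
\mu(B(x',\rho/2))\ge\rho^\ep\mu(B(x',3\rho))\ge\rho^\ep\mu(B(x,\rho)).
\end{equation}

\emph{Step 4: conclusion.} Fix $\omega$ satisfying the conclusions of Steps 2 and 3, and such that $\mu$ has local dimension $\dim(\mu)$ at $x=\pi(\omega)$. Let $B=B(y,r)\ni x$ with $y\in K$ and $r$ small. If $\|y-x\|\le r/2$, then $B\supset B(x,r/2)$ and we are done.

Otherwise put $e=(y-x)/\|y-x\|$ and choose $j$ with $\|e-e_j\|\le1/4$. Take the first $j$-time with $\rho\le r/2$. By Step 2, $\rho=r^{1+o(1)}$, uniformly in $y$. By \eqref{shift},
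\[
B(x',\rho/2)\subset B(x+\rho e,\rho)\subset B .
\]
So \eqref{dbl} gives $\mu(B)\ge r^{\dim(\mu)+\ep+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfsim}]
Assume $s^*>0$, so that $\dim(\mu)\ge s^*>0$. For almost every $x$, the balls $B_n\ni x$ satisfy $\mu(4B_n)\le\mu(B(x,5r_n))=r_n^{\dim(\mu)+o(1)}$. By Proposition \ref{ssballs}, for each $\theta<1$, almost every point lies in only finitely many $\theta$-bad balls $B_n$.

Take positive $s_k$ strictly increasing to $s^*$, and $t_k=\frac k{k+1}s_{k-1}$. As in Section \ref{end}, $P(s_{k-1},s_k,t_k)$ holds for every $k$, and Proposition \ref{constr} gives the first assertion.

For the second assertion, let $0<t<s$. By \eqref{ess} and the analogue of \eqref{mono} for the ordinary content, all large $n$ satisfy
\[
\HH^{\mu,t}_\infty(U_n)\ge c\,|B_n|^{t-s}\,\HH^s_\infty(U_n\cap K)\ge\mu(B_n).
\]
Hence $s^*\ge s$.
\end{proof}

\end{document}
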